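\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Lattice Points in Hyperbolic Sets of Infinite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\Gamma z$ be an orbit of a lattice of isometries of a hyperbolic space and let $A$ be an arbitrary Borel set. We show that, for almost every isometry $g$,
\begin{align*}
	\#(g\Gamma z\cap A)=\infty\qquad\Longleftrightarrow\qquad \operatorname{vol}(A)=\infty.
\end{align*}
This is the hyperbolic counterpart of a theorem of Rogers and Schmidt. The same test holds for every isometry-invariant point process of finite intensity. For lattices we also obtain a variance bound with the optimal exponent and an almost sure asymptotic formula along any increasing family of sets. The proof combines a truncation with two spectral estimates on a logarithmic scale.
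\end{abstract}
\maketitle

A Borel subset of $\R^d$ of infinite volume contains infinitely many points of almost every lattice. This theorem of Rogers \cite{Rogers} and Schmidt \cite{Schmidt} is a basic tool of metric number theory because it asks nothing about the shape of the set. Lattice points in hyperbolic spaces have been counted for just as long, but all results that we know of require a regular or a special shape. We show that no such condition is needed.

\smallskip
Let $X$ be a real, complex, quaternionic or octonionic hyperbolic space of real dimension $d\geq 2$, and let $G$ be the identity component of its isometry group. The volume of a set $A$ is written $|A|$. A random locally finite measure $\eta$ on $X$ is \emph{invariant} if its law is preserved by $G$. In that case $\E[\eta(A)]=m|A|$ for some $m\in[0,\infty]$, the intensity. Our first result assumes neither independence nor any rate of mixing.

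\begin{theorem}\label{main}
Let $\eta$ be an invariant point process on $X$ of finite intensity which is almost surely non-empty. For every Borel function $f:X\to[0,\infty)$,
\begin{align}
	\P\Big(\int_X f\,d\eta<\infty\Big)=1\qquad&\Longleftrightarrow\qquad \int_X \min(f(x),1)\,dx<\infty,\tag{A}\label{A}\\
	\P\Big(\int_X f\,d\eta<\infty\Big)=0\qquad&\Longleftrightarrow\qquad \int_X \min(f(x),1)\,dx=\infty.\tag{B}\label{B}
\end{align}
If $f$ is bounded, then $\eta$ may be any almost surely non-zero invariant random measure of finite intensity. In both cases the implication $\Leftarrow$ in \eqref{B} also holds for infinite intensity.
\end{theorem}

Now let $\Gamma<G$ be any lattice, not necessarily cocompact or arithmetic, and fix $z\in X$. If $g\Gamma$ is distributed according to the invariant probability measure on $G/\Gamma$, then
\begin{align*}
	N(A)=\#(g\Gamma z\cap A)
\end{align*}
is an ergodic invariant point process of intensity $m=(\#\Gamma_z\cdot|\Gamma\backslash X|)^{-1}$, where $\Gamma_z$ is the stabilizer of $z$. Theorem \ref{main} with $f=1_A$ is then the statement of the abstract. To quantify it, define $\rho>0$ by the condition that balls of radius $R\geq1$ have volume of order $e^{2\rho R}$. Let $\kappa$ be the bottom of the spectrum of $-\Delta$ on the functions of mean zero in $L^2(\Gamma\backslash X)$. It is positive (see \cite{Bekka}), so that
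\begin{align*}
	\theta:=\sqrt{\max(0,1-\kappa/\rho^2)}\in[0,1).
\end{align*}
For the modular group, for example, $\theta=0$.

\begin{theorem}\label{lattice}
There is a constant $C=C(\Gamma,z)$ such that every Borel set $A\subset X$ of finite volume satisfies
\begin{align}\label{var}
	\Var N(A)\leq
	\begin{cases}
		C\,|A|\log^2(2+|A|)&\text{if }\theta=0,\\
		C\,|A|\,(1+|A|)^{\theta}&\text{if }\theta>0.
	\end{cases}
\end{align}
If $(A_t)_{t\geq0}$ is any increasing family of Borel sets of finite volume with $|A_t|\to\infty$, then for almost every $g$
\begin{align}\label{asymp}
	\#(g\Gamma z\cap A_t)=m|A_t|+O\big(|A_t|^{(1+\theta)/2}\log^3|A_t|\big),\qquad t\to\infty.
\end{align}
\end{theorem}

The powers of $|A|$ in \eqref{var} cannot be lowered; see Remark \ref{sharp}. The closest earlier results are the following.

\smallskip
(i) In $\R^d$, the second moment estimates of \cite{Rogers}, \cite{Schmidt} and the bound of Athreya/Margulis \cite{AM} for the probability of missing a set come from averaging over $SL_d(\R)$. For $d\geq3$ this group is transitive on linearly independent pairs, which makes lattice points nearly pairwise independent. Isometries preserve distances, so in our setting the pair correlation is carried by a countable family of spheres. The same difficulty arises in Steinhaus' problems on rigid motions of $\Z^2$, see Croft \cite{Croft}.

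\smallskip
(ii) Orbit points in hyperbolic balls were counted by Lax/Phillips \cite{LP}, among others. Eskin/McMullen \cite{EM} and Gorodnik/Nevo \cite{GN} treat well-rounded families, whose volumes change little under a small thickening. Their results hold for every $g$, which is impossible for general sets. Square-root error terms at almost every base point are known for particular regular families, see Voskou \cite{Voskou} and the references there. Shrinking targets along a geodesic are treated by Maucourant \cite{Maucourant} and Kleinbock/Zhao \cite{KZ}.

\smallskip
(iii) For a Poisson process, Theorem \ref{main} is Campbell's theorem \cite{Kingman}. If $\eta$ has an invariant random density, the implication $\Rightarrow$ in \eqref{A} is an instance of Jeulin's lemma, see \cite{MY}. Neither argument applies to a lattice orbit. The variance of invariant random measures in hyperbolic balls was studied by Bj\"orklund/Byl\'ehn \cite{BB}, by means of the spectral measure that we also use.

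\begin{rem}
Invariance under a transitive group is not enough for Theorem \ref{main}. A uniformly translated copy of $\Z^d$ misses a small neighbourhood of $\Z^d$ with positive probability. In a product of two hyperbolic planes, a random orbit of a product lattice misses the product of a small disc and a plane with positive probability. We make no claim about Euclidean rigid motions or irreducible lattices of higher rank.
\end{rem}

\section*{Proof of Theorem \ref{main}}

We begin with notation and with the harmonic analysis that will be used. Fix $o\in X$, let $B(x,R)$ be the closed ball, and put $B_R=B(o,R)$ and $\eta(f)=\int f\,d\eta$. Radial functions are identified with functions of $r=\dist(o,x)$. Constants $C$ may depend on $X$ and on the law of $\eta$, but never on $f$.

The spherical function $\varphi_\lambda$, $\lambda\in\mathbb C$, is the radial solution of $-\Delta\varphi=(\lambda^2+\rho^2)\varphi$ with $\varphi(0)=1$. For $\lambda$ in
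\begin{align*}
	\Lambda=[0,\infty)\cup i(0,\rho]
\end{align*}
it is real with $|\varphi_\lambda|\leq1$, and $\varphi_{i\rho}=1$. For a compactly supported radial function $u$ we write $\tilde u(\lambda)=\int_X u\varphi_\lambda$, so that $u*\varphi_\lambda=\tilde u(\lambda)\varphi_\lambda$. Facts (S1)--(S3) below can be found in \cite[Chapter IV]{H1}, \cite[Chapter III]{H2} and \cite{FJ}.

\smallskip
(S1) By Harish-Chandra's integral formula, there are symmetric positive measures $a_r$ on $[-r,r]$ with $\varphi_\lambda(r)=\int e^{i\lambda t}a_r(dt)$ for all $\lambda\in\mathbb C$. Moreover
\begin{align*}
	\varphi_0(r)\asymp(1+r)e^{-\rho r},\qquad \varphi_{is}(r)\asymp e^{(s-\rho)r}\quad\text{for each fixed }s\in(0,\rho].
\end{align*}

(S2) For real $\lambda$ and $r\geq1$ we have $|\varphi_\lambda(r)|\leq C(1+|\lambda|)^{-1/2}$. Indeed, for $\lambda,r\geq1$ Harish-Chandra's expansion gives $|\varphi_\lambda(r)|\leq C|\mathbf c(\lambda)|e^{-\rho r}$, and $|\mathbf c(\lambda)|\asymp\lambda^{-(d-1)/2}$.

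\smallskip
(S3) For a bounded real Borel function $f$ of compact support put
\begin{align*}
	Q_f(\lambda)=\int_X\int_X f(x)f(y)\,\varphi_\lambda(\dist(x,y))\,dx\,dy.
\end{align*}
Then $Q_f\geq0$ on $\R$, and $Q_u=\tilde u^2$ for radial $u$. If $S_r$ denotes averaging over spheres of radius $r$, with $S_0$ the identity, the Plancherel theorem gives
\begin{align}\label{plancherel}
	\langle f,S_rf\rangle=\int_\R Q_f(\lambda)\varphi_\lambda(r)\beta(\lambda)\,d\lambda,\qquad\text{where }\ \beta(\lambda)\asymp\lambda^2(1+|\lambda|)^{d-3}.
\end{align}
By the Paley--Wiener theorem, a real even Schwartz function on $\R$ whose Fourier transform is supported in $[-D,D]$ equals $\tilde u$ for a real smooth radial $u$ supported in $B_D$.

\smallskip
(S4) By the Bochner--Godement theorem \cite[Section 9.3]{Wolf}, a continuous positive definite kernel on $X$ which depends only on the distance is a mixture of positive definite spherical functions. The mixing measure is a unique finite positive measure on $\Lambda$.

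\smallskip
(S5) Ionescu's endpoint Kunze--Stein inequality \cite{Ionescu} states that convolution is bounded from $L^{2,1}(G)\times L^{2,1}(G)$ to $L^{2,\infty}(G)$.

\medskip
It suffices to prove the two implications $\Leftarrow$ in Theorem \ref{main}. One of them is a first moment computation.

\begin{proof}[Proof of Theorem \ref{main}, Convergent Case]
For a point process, $\eta(f)$ is finite exactly when $\eta(\min(f,1))$ is finite. The same is true for any measure if $f$ is bounded. Here and in the divergent case we may therefore assume $0\leq f\leq1$. If $\int_X f<\infty$, then $\E[\eta(f)]=m\int_X f<\infty$, and $\eta(f)$ is almost surely finite.
\end{proof}

For the divergent case we need a variance bound that depends on $f$ only through its integral. In the next four lemmas, $\eta$ is an \emph{ergodic} invariant random measure with
\begin{align}\label{second}
	\E\big[\eta(B_1)^2\big]<\infty.
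\end{align}
Both restrictions will be removed at the end. The first lemma recalls the Bartlett spectral measure (compare \cite{BB}).

\begin{lemma}\label{spectral}
There is a locally finite measure $\sigma$ on $\Lambda$ with $\sigma(\{i\rho\})=0$ such that
\begin{align*}
	\Var\eta(u)=\int_\Lambda\tilde u^2\,d\sigma\qquad\text{and}\qquad \Var\eta(f)\leq\int_\Lambda Q_f\,d\sigma
\end{align*}
for all real smooth radial $u$ and all bounded Borel $f\geq0$, both of compact support.
\end{lemma}
\begin{proof}
The centred field
\begin{align*}
	Y_u(x)=\int_X u(\dist(x,y))\,\eta(dy)-m\int_X u
\end{align*}
is invariant, and it is continuous in mean square by \eqref{second}. By (S4) its covariance is $\int\varphi_\lambda\,\sigma_u(d\lambda)$ for a finite measure $\sigma_u$. If $w$ is a second such radial function, then $w*Y_u=u*Y_w$, and uniqueness in (S4) gives $\tilde w^2\sigma_u=\tilde u^2\sigma_w$.

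Let $u_\eps$ be a smooth radial probability density supported in $B_\eps$. Then $|\tilde u_\eps|\leq1$ and $\tilde u_\eps\to1$ locally uniformly on $\Lambda$ as $\eps\to0$. The measures $\tilde u_\eps^{-2}\sigma_{u_\eps}$ on the open sets $\{\tilde u_\eps\neq0\}$ are thus restrictions of a single locally finite measure $\sigma$, and $\sigma_u=\tilde u^2\sigma$ for all $u$. This gives the identity. Next,
\begin{align*}
	\Var\eta(u_\eps*f)=\E\Big[\Big(\int_X fY_{u_\eps}\Big)^2\Big]=\int_\Lambda Q_f\,\tilde u_\eps^2\,d\sigma\leq\int_\Lambda Q_f\,d\sigma.
\end{align*}
Since $\E|\eta(u_\eps*f)-\eta(f)|\leq m\|u_\eps*f-f\|_1\to0$, Fatou's lemma gives the inequality.

If $\sigma$ had an atom at $i\rho$, the covariance of $Y_{u_\eps}$ would be the sum of a positive constant and a positive definite kernel. The closed span of the variables $Y_{u_\eps}(x)$ would then contain a non-zero $G$-invariant vector \cite[Section C.5]{BHV}. These variables have mean zero, so this contradicts ergodicity.
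\end{proof}

If $\sigma$ were dominated by $\beta(\lambda)\,d\lambda$, then \eqref{plancherel} would bound the variance by $C\|f\|_2^2$. This fails in general: for a cocompact lattice $\sigma$ is purely atomic. Domination does hold after averaging over windows of length $1/\log\lambda$. The next lemma is a version for random measures of B\'erard's logarithmic gain in the local Weyl law \cite{Berard}, and it uses his idea of stopping at logarithmic distance.

\begin{lemma}\label{window}
For all $T\geq2$,
\begin{align*}
	\sigma\Big(\Big[T,T+\frac1{\log T}\Big]\Big)\leq C\,\frac{T^{d-1}}{\log T}.
\end{align*}
\end{lemma}
\begin{proof}
The measure $\E[\eta\otimes\eta]$ is locally finite and $G$-invariant, and $G$ is transitive on pairs of points at any given distance. Hence there is a measure $M$ on $[0,\infty)$ such that
\begin{align}\label{pair}
	\E\big[\eta(u)^2\big]=\int_{[0,\infty)}\langle u,S_ru\rangle\,M(dr),
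\end{align}
and $M$ is determined by
\begin{align*}
	|B_1|\,M([0,R])=\E\Big[\int_{B_1}\eta(B(x,R))\,\eta(dx)\Big].
\end{align*}
The ball $B_{R+1}$ can be covered by $Ce^{2\rho R}$ unit balls, so \eqref{second} and the Cauchy--Schwarz inequality give $M([0,R])\leq Ce^{2\rho R}$.

Fix an even Schwartz function $\chi\geq0$ with $\chi\geq1$ on $[-1,1]$ and with Fourier transform supported in $[-1,1]$. Put $D=\min(1,\frac1{8\rho})\log T$. By (S3) there is a radial $u$ supported in $B_D$ with
\begin{align*}
	\tilde u(\lambda)=\chi(D(\lambda-T))+\chi(D(\lambda+T)),\qquad\lambda\in\R.
\end{align*}
We have $\tilde u\geq1$ on the window in the statement, and $\tilde u$ is real on $\Lambda$. By Lemma \ref{spectral}, the mass of the window is at most $\Var\eta(u)\leq\E[\eta(u)^2]$.

Now $\langle u,S_ru\rangle=\int_\R\tilde u(\lambda)^2\varphi_\lambda(r)\beta(\lambda)\,d\lambda$ vanishes for $r>2D$. Using $|\varphi_\lambda|\leq1$ for $r\leq 1$ and (S2) for $r>1$, we get
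\begin{align*}
	|\langle u,S_ru\rangle|\leq
	\begin{cases}
		C\,T^{d-1}/D&\text{if }r\leq1,\\
		C\,T^{d-3/2}/D&\text{if }r>1.
	\end{cases}
\end{align*}
Therefore \eqref{pair} is at most $CT^{d-1}D^{-1}(1+T^{-1/2}e^{4\rho D})$, and $e^{4\rho D}\leq T^{1/2}$ by the choice of $D$.
\end{proof}

We turn to the function $Q_f$. In the next two lemmas $f$ is a Borel function of compact support with $0\leq f\leq1$, and
\begin{align*}
	v=\int_X f(x)\,dx,\qquad L=\log(2+v).
\end{align*}
Low frequencies are controlled by (S5).

\begin{lemma}\label{low}
We have $Q_f(\lambda)\leq Q_f(0)\leq CvL^2$ for all real $\lambda$. For each $\alpha\in(0,1)$ there is a constant $C_\alpha$ such that
\begin{align*}
	Q_f(is)\leq C_\alpha\, v(1+v)^\alpha,\qquad 0\leq s\leq\alpha\rho.
\end{align*}
\end{lemma}
\begin{proof}
By (S1), $|\varphi_\lambda|\leq\varphi_0$ for real $\lambda$, and $\varphi_{is}$ increases with $s\geq0$. So only $Q_f(0)$ and $Q_f(i\alpha\rho)$ have to be estimated. We have $\|f\|_{2,1}\leq C\int_0^1|\{f>t\}|^{1/2}dt\leq Cv^{1/2}$ and $\|1_{B_n}\|_{2,1}\leq Ce^{\rho n}$. Lifting these functions to $G$, we obtain from (S5) and the duality of $L^{2,1}$ and $L^{2,\infty}$ that
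\begin{align*}
	\iint_{\dist(x,y)\leq n}f(x)f(y)\,dx\,dy\leq C\min\big(ve^{\rho n},v^2\big),
\end{align*}
the second bound being trivial. By (S1) it follows that
\begin{align*}
	Q_f(0)&\leq C\sum_{n\geq1}ne^{-\rho n}\min\big(ve^{\rho n},v^2\big),\\
	Q_f(i\alpha\rho)&\leq C_\alpha\sum_{n\geq1}e^{(\alpha-1)\rho n}\min\big(ve^{\rho n},v^2\big).
\end{align*}
Use the first term of the minimum for $n\leq L/\rho$ and the second for $n>L/\rho$. The two sums are then at most $CvL^2$ and $C_\alpha v(2+v)^\alpha$.
\end{proof}

High frequencies are the reason why regularity is usually assumed. We handle them by observing that, however rough and spread out $f$ is, the function $Q_f$ essentially varies only on the scale $1/(L+\log\lambda)$. This comes from the exponential decay of $\varphi_0$, and up to the factor $L$ it matches the scale in Lemma \ref{window}. A related use of spectral bounds on a logarithmic scale, for Ramanujan graphs of large girth, appears in Nestoridi/Sarnak \cite{NS}.

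\begin{lemma}\label{high}
$\displaystyle\int_{[0,\infty)}Q_f\,d\sigma\leq CvL^2$.
\end{lemma}
\begin{proof}
The interval $[0,2)$ contributes at most $CvL^2$ by Lemma \ref{low}. Split the rest into the intervals $J_j=[2^j,2^{j+1})$, $j\geq1$. Each $J_j$ consists of $j2^j$ consecutive intervals $I$ of length $1/j$, and Lemma \ref{window} gives
\begin{align}\label{cells}
	\sigma(I)\leq C\,2^{j(d-1)}/j,\qquad \sigma(J_j)\leq C\,2^{jd}.
\end{align}

By (S1), $Q_f(\lambda)=\int e^{i\lambda t}\nu(dt)$ for the finite positive measure
\begin{align*}
	\nu=\int_X\int_X f(x)f(y)\,a_{\dist(x,y)}\,dx\,dy.
\end{align*}
Since $a_r$ is supported in $[-r,r]$ and has mass $\varphi_0(r)$,
\begin{align*}
	\nu(\{|t|>D\})\leq v^2\sup_{r>D}\varphi_0(r)\leq Cv^2e^{-\rho D/2},\qquad D>0.
\end{align*}
Fix a real even Schwartz function $\psi$ such that $\hat\psi(t)=\int\psi(\lambda)e^{-i\lambda t}d\lambda$ equals $1$ on $[-1,1]$, and put
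\begin{align*}
	D_j=\max\Big(1,\frac{2(d+1)}{\rho}\Big)(L+j),\qquad \psi_j(\lambda)=D_j\psi(D_j\lambda).
\end{align*}
Then $(Q_f*\psi_j)(\lambda)=\int e^{i\lambda t}\hat\psi(t/D_j)\,\nu(dt)$, so on all of $\R$
\begin{align*}
	|Q_f-Q_f*\psi_j|\leq C\nu(\{|t|>D_j\})\leq Cv^2e^{-(d+1)(L+j)}\leq Cv\,2^{-(d+1)j}.
\end{align*}
We integrate this over $J_j$ and sum over $j$. By \eqref{cells} and $Q_f\geq0$,
\begin{align}\label{smoothed}
	\int_{[2,\infty)}Q_f\,d\sigma\leq Cv+\int_\R Q_f(\mu)\sum_{j\geq1}W_j(\mu)\,d\mu,
\end{align}
where $W_j(\mu)=\int_{J_j}|\psi_j(\lambda-\mu)|\,\sigma(d\lambda)$. To estimate $W_j$ we use $|\psi(x)|\leq C(1+|x|)^{-d-2}$ and $j\leq D_j\leq CLj$.

Suppose first that $|\mu|\leq1$. For $\lambda\in J_j$ we have $|\lambda-\mu|\geq2^{j-1}$, hence $|\psi_j(\lambda-\mu)|\leq C2^{-j(d+2)}$. By \eqref{cells}, $\sum_jW_j(\mu)\leq C$.

Suppose now that $|\mu|>1$, and let $\delta_j$ be the distance from $\mu$ to $J_j$. For $\lambda\in J_j$,
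\begin{align*}
	|\psi_j(\lambda-\mu)|\leq CLj\,(1+j|\lambda-\mu|)^{-2}(1+\delta_j)^{-d}.
\end{align*}
The suprema of $(1+j|\lambda-\mu|)^{-2}$ over the intervals $I$ have a bounded sum. Thus \eqref{cells} gives
\begin{align*}
	W_j(\mu)\leq CL\,2^{j(d-1)}(1+\delta_j)^{-d}.
\end{align*}
The terms with $2^j\leq2|\mu|$ add up to at most $CL|\mu|^{d-1}$. For the others $\delta_j\geq2^{j-1}$, and they add up to at most $CL$. Hence $\sum_jW_j(\mu)\leq CL\beta(\mu)$.

By \eqref{plancherel} with $r=0$, the right side of \eqref{smoothed} is therefore at most
\begin{align*}
	Cv+CQ_f(0)+CL\|f\|_2^2.
\end{align*}
The claim follows from Lemma \ref{low} and $\|f\|_2^2\leq v$.
\end{proof}

Lemmas \ref{spectral} and \ref{high} together show that
\begin{align}\label{key}
	\Var\eta(f)\leq Cv\log^2(2+v)+\int_{i(0,\rho)}Q_f\,d\sigma.
\end{align}
It remains to remove the assumptions on $\eta$ and to see that the last term is $o(v^2)$.

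\begin{proof}[Proof of Theorem \ref{main}, Divergent Case]
Let $\eta$ be an almost surely non-zero invariant random measure of arbitrary intensity, and let $0\leq f\leq1$ with $\int_Xf=\infty$. By the ergodic decomposition we may assume that $\eta$ is ergodic. For $k\geq1$ put
\begin{align*}
	\eta_k(dx)=1_{\{\eta(B(x,2))\leq k\}}\,\eta(dx).
\end{align*}
This is an equivariant function of $\eta$, so it is invariant and ergodic. A unit ball charged by $\eta_k$ lies in some $B(x,2)$ with $\eta(B(x,2))\leq k$, whence $\eta_k(B_1)\leq k$. As $\eta_k\uparrow\eta$, some $\eta_k$ has positive intensity. Since $\eta_k(f)\leq\eta(f)$, we may replace $\eta$ by this $\eta_k$. Then \eqref{second} holds and $0<m<\infty$.

Consider the function
\begin{align*}
	q(r)=\int_{i(0,\rho)}\varphi_\lambda(r)\,\sigma(d\lambda).
\end{align*}
It satisfies $0\leq q\leq q(0)<\infty$, and $q(r)\to0$ as $r\to\infty$ by (S1) and dominated convergence. Let $f_n=f1_{B_n}$ and $v_n=\int_Xf_n$, so that $v_n\to\infty$. For every $R$,
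\begin{align*}
	\int_{i(0,\rho)}Q_{f_n}\,d\sigma&=\int_X\int_Xf_n(x)f_n(y)\,q(\dist(x,y))\,dx\,dy\\
	&\leq q(0)\,|B_R|\,v_n+v_n^2\sup_{r>R}q(r).
\end{align*}
Letting first $n$ and then $R$ tend to infinity, we see from \eqref{key} that $\Var\eta(f_n)=o(v_n^2)$. Chebyshev's inequality gives
\begin{align*}
	\P\big(\eta(f)\leq mv_n/2\big)\leq\P\big(\eta(f_n)\leq mv_n/2\big)\leq\frac{4\Var\eta(f_n)}{m^2v_n^2}\longrightarrow0.
\end{align*}
Hence $\eta(f)=\infty$ almost surely.
\end{proof}

\section*{Proof of Theorem \ref{lattice}}

The orbit $\Gamma z$ is uniformly discrete, even when $\Gamma$ is not cocompact. So $N(B_1)$ is bounded, and \eqref{key} applies to $\eta=N$ without truncation. What is left for \eqref{var} is to locate the imaginary part of the spectrum.

\begin{proof}[Proof of Theorem \ref{lattice}, Variance Bound]
The field in the proof of Lemma \ref{spectral} is $Y_u(x)=F(g^{-1}x)$, where
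\begin{align*}
	F(x)=\sum_{y\in\Gamma z}u(\dist(x,y))-m\int_Xu
\end{align*}
is a bounded function of mean zero on $\Gamma\backslash X$. The point $g^{-1}o$ is uniformly distributed on $\Gamma\backslash X$. Hence, for every smooth radial $w$ of compact support,
\begin{align*}
	\int_\Lambda\tilde w\,d\sigma_u=\E\big[Y_u(o)\,(w*Y_u)(o)\big]=\frac{\langle F,w*F\rangle_{L^2(\Gamma\backslash X)}}{|\Gamma\backslash X|}.
\end{align*}
Convolution with $w$ acts on $L^2(\Gamma\backslash X)$ as the function $\tilde w(\lambda)$ of the operator $-\Delta=\lambda^2+\rho^2$. So $\sigma_u$ is a multiple of the spectral measure of $F$, written in the parameter $\lambda$. It follows that $\sigma$ gives no mass to $i(\theta\rho,\rho]$.

For bounded $A$, the bound \eqref{var} now follows from \eqref{key} with $f=1_A$. If $\theta=0$ the last term there vanishes, and if $\theta>0$ we apply Lemma \ref{low} with $\alpha=\theta$. For unbounded $A$, apply this to $A\cap B_n$ and use Fatou's lemma.
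\end{proof}

The asymptotic formula follows by the dyadic argument of Schmidt \cite{Schmidt}. Here it matters that \eqref{var} applies to differences of two members of the family.

\begin{proof}[Proof of Theorem \ref{lattice}, Asymptotic Formula]
We first interpolate the family. For integers $n\geq0$, let $P_n$ be the union of those $A_t$ with $|A_t|\leq n$, and let $P_n'$ be the intersection of all the others. By monotonicity these are Borel sets with $P_n\subset P_n'$ and $|P_n|\leq n\leq|P'_n|$.

We choose increasing Borel sets $E_n$ with $|E_n|=n$ and $P_n\subset E_n\subset P_n'$, starting from $E_0=P_0$. Suppose $E_{n-1}$ has been chosen. If some $|A_t|$ lies in $(n-1,n]$, then $E_{n-1}\subset A_t\subset P_n$. Otherwise $P_n=P_{n-1}\subset E_{n-1}$. In both cases $E_{n-1}\cup P_n$ is a subset of $P_n'$ of volume at most $n$, and we enlarge it within $P_n'$ to a set $E_n$ of volume $n$. By construction,
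\begin{align*}
	E_n\subset A_t\subset E_{n+1}\qquad\text{whenever }n<|A_t|\leq n+1,
\end{align*}
so it is enough to prove \eqref{asymp} for the sets $E_n$.

Put $Z(a,b)=N(E_b\setminus E_a)-m(b-a)$ and, for $k\geq1$,
\begin{align*}
	V_k=\sum_{j=0}^k\ \sum_{l=0}^{2^{k-j}-1}Z\big(l2^j,(l+1)2^j\big)^2.
\end{align*}
By \eqref{var}, $\E[V_k]\leq Ck^32^{k(1+\theta)}$. Markov's inequality and the Borel--Cantelli lemma show that almost surely $V_k\leq k^52^{k(1+\theta)}$ for all large $k$. If $2^{k-1}<n\leq2^k$, then $Z(0,n)$ is a sum of at most $k+1$ distinct terms whose squares occur in $V_k$. Hence, for large $n$,
\begin{align*}
	Z(0,n)^2\leq(k+1)V_k\leq Cn^{1+\theta}\log^6n.
\end{align*}
Finally $N(E_0)=0$ almost surely, so $Z(0,n)=N(E_n)-mn$.
\end{proof}

\begin{rem}\label{sharp}
Suppose that $\kappa\leq\rho^2$ is an eigenvalue, with a real eigenfunction $h\in L^2(\Gamma\backslash X)$, and that $h(z)\neq0$. Unfolding gives
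\begin{align*}
	\E\big[N(B_R)\,h(g^{-1}o)\big]=m\,h(z)\int_{B_R}\varphi_{i\theta\rho}.
\end{align*}
By (S1) and the Cauchy--Schwarz inequality, for large $R$ the variance of $N(B_R)$ is at least $c|B_R|^{1+\theta}$ if $\theta>0$, and at least $c|B_R|\log^2|B_R|$ if $\theta=0$. In this situation \eqref{var} is of the exact order, and balls maximize the variance up to a constant factor among all Borel sets of a given large volume. For any lattice, a union $A$ of sufficiently distant copies of a small ball has $\Var N(A)\geq c|A|$, because the covariances tend to zero by the Howe--Moore theorem.
\end{rem}

\end{document}
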